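\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\Roman{section}.\arabic{equation}}

\newcommand{\Sc}{\mathscr{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Planar Para Algebras, Reflection Positivity at One Temperature}
\author{Claude}
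\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize reflection positivity for chains in an arbitrary subfactor planar para algebra. The criterion, which we call \textit{gauge positivity}, says that the string Fourier transform of the interaction across the mirror is positive up to a grading sign. It is sufficient at all temperatures. For a nearest-neighbor chain with invertible couplings it is also necessary, and a single temperature forces it. If arbitrarily long chains, or an infinite-volume Gibbs state, are reflection positive at one $0<\beta<\infty$, then the chain is reflection positive at every temperature and every length. The earlier converse theorems use the limit $\beta\to0$, so our result strengthens them even for parafermion and spin chains with such couplings. Examples show that the conclusion can fail for classical chains, for chains of a fixed length, and at zero temperature.
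\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We give a necessary and sufficient condition for reflection positivity (RP) of chains in the subfactor planar para algebras of Jaffe and Liu \cite{JL17}. We also prove that, for a non-degenerate chain, the property does not depend on the temperature. This second fact is a quantum effect. A classical chain can be reflection positive when it is cold and lose the property when it is hot. In a non-degenerate quantum spin chain, one coupling of the wrong sign across the mirror, however small, destroys RP at every positive temperature.

\subsection{Reflection Positivity}
RP originates in the work of Osterwalder and Schrader \cite{OS73}, and the standard sufficient condition for quantum lattice systems comes from \cite{DLS78,FILS78}. Jaffe and Liu proved that a Hamiltonian $H$ in a subfactor planar para algebra has RP for all $\beta\geq0$ if the string Fourier transform (SFT) of $-H$ is positive \cite[\S7]{JL17}. Their later algebraic version allows additional one-sided terms \cite{JL20}. Wu and Zhao use the same transform to describe generators of bimodule Markov semigroups \cite{WZ25}.

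Converses are known for parafermion algebras \cite[\S7]{JL17}, and from the work of Jaffe and Janssens for Majoranas, spins and general $q$-doubles \cite{JJ16,JJ17}. There RP for all $\beta$ is equivalent to positivity of the matrix $J$ of couplings across the mirror. These converses have two restrictions. They differentiate at $\beta=0$, so they need RP at arbitrarily high temperatures. They also need the algebra to be spanned by products of left and right observables, which fails already for Temperley-Lieb-Jones algebras. For one particular model, the finite spin-$\frac12$ Heisenberg ferromagnet, Speer disproved RP in certain ranges of temperature \cite{Spe85}.

\subsection{Gauge Positivity}
In a general planar para algebra, $J$ splits into blocks $J_a$ labelled by simple objects. We call $J$ \textit{gauge positive} if every block is semidefinite, and the signs multiply to $+1$ along every fusion channel that an observable can detect. For spins and parafermions this just means $J\geq0$. For neutral parafermion observables it includes the two sign patterns of Jaffe and Pedrocchi \cite{JP15}. In Theorem \ref{Thm:Sufficient} we show, by the usual expansion, that gauge positivity implies RP.

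\subsection{One Temperature}
Our main result is Theorem \ref{Thm:Main}. Consider a nearest-neighbor chain in any subfactor planar para algebra, with a hermitian, reflection-invariant Hamiltonian $H_m$ on $2m$ sites. Suppose that the bonds are bounded, and that the coupling matrices away from the mirror have uniformly bounded inverses. Then the following statements are equivalent.
\begin{itemize}
\item The coupling matrix across the mirror is gauge positive.
\item $H_m$ has RP for all $m$ and all $\beta\geq0$.
\item For one $\beta>0$, $H_m$ has RP at $\beta$ for infinitely many $m$.
\item For one $\beta>0$, some infinite-volume Gibbs state has RP.
\end{itemize}
The bond across the mirror need not be invertible, and a site may consist of any number of strings. So the theorem applies to every hermitian, reflection-invariant, neutral Hamiltonian once it is attached to a chain (Corollary \ref{Cor:Any}). We prove it for the wider class of \textit{elliptic} chains, which includes the XYZ chain of any spin.

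Some hypothesis on the chain is needed, as we show in \S\ref{Sect:Limits}. We do not determine the weakest one, and we do not treat higher dimensions.

\subsection{The Light Cone}
The RP form is a sum over histories in which the two halves exchange particles at imaginary times in $(0,\beta)$. Each particle carries a factor $J$. We construct observables that add exactly one particle, very close to time $0$, and leave the rest of the history unchanged. They come from the commutator of an operator at the mirror with a distant bond. In \S\ref{Sect:Pulses} a maximum principle locates a complex time at which this commutator is a short pulse. The pulse drags a long string of operators behind it. In \S\ref{Sect:Elliptic} we show how to cancel this string at a cost that is exponential in its length. The error from the remainder of the chain is smaller than any exponential, so the cost can be paid.

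The last estimate is due to Araki \cite{Ara69}. The top term of a nested commutator is also the starting point of Shiraishi's work on conserved quantities \cite{Shi19}. Lemma \ref{Lem:Mixing} is an analogue of injectivity for matrix product states \cite{FNW92}.

\section{Chains in Planar Para Algebras}

\subsection{The neutral part}
Let $\Sc$ be a $(\Z_N,\chi)$ subfactor planar para algebra with circle parameter $\delta>1$. We take the horizontal reflection $\Theta$, the twisted tensor product $\otimes_t$ and the normalized Markov trace $\tr$ from \cite[\S2]{JL17}. The case $N=1$ is that of an ordinary subfactor planar algebra. A neutral (zero-graded) $2n$-box $H$ \textit{has RP at} $\beta$ if
\[
\tr\big(e^{-\beta H}\,\Theta(y)\otimes_t y\big)\geq0
\quad\text{for every homogeneous $n$-box } y .
\]

The neutral part of $\Sc$ is a subfactor planar algebra \cite{Jon99}. We work in its category of projections, with direct sums added. This is a semisimple, spherical $C^*$ tensor category with two shadings. We compose from bottom to top and write tensor products of objects by juxtaposition. The dual of $Y$ is $\bar Y$, with cup $\cup_Y:1\to Y\bar Y$ and cap $\cap_Y:\bar YY\to1$. The unnormalized trace is $\Tr$, and $\dim Y=\Tr 1_Y$ is at least $1$ for $Y\neq0$. We often omit identity strings.

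Fix $r\geq1$, let $X$ consist of $r$ parallel strings, and put $d=\delta^r$. Site $j\in\Z$ carries $X_j=X$ for odd $j$ and $X_j=\bar X$ for even $j$. The mirror lies between sites $0$ and $1$. Put
\[
P_m=X_1\cdots X_m,\qquad \B_m(Y,Z)=\Hom(YP_m,ZP_m).
\]
Thus $\B_m$ consists of operators on the right half chain, with a \textit{line} $Y$ entering and a line $Z$ leaving on the left. Adding strings on the right embeds $\B_m$ in $\B_{m+1}$. Elements of $\bigcup_m\B_m$ are \textit{local}. An element $b\in\B_m(1,1)$ acts as $1_Y\otimes b$, which defines $bw$, $wb$ and $[b,w]$ for every $w\in\B_m(Y,Z)$.

Let $E_L$ close all sites $j>L$ on the right, with a factor $1/d$ for each, and let $E=E_0$. Then $E_L$ is a contractive $\B_L$-bimodule map onto $\B_L$, and $E(bw)=E(wb)$. The norm $\|w\|_2^2=\Tr E(w^*w)$ satisfies
\begin{equation}\label{Norms}
\begin{gathered}
\|uwv\|_2\leq\|u\|\,\|w\|_2\,\|v\|,\qquad \|1_Y\otimes w\|_2=(\dim Y)^{1/2}\|w\|_2,\\
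\|E(uw)\|\leq\|u\|_2\,\|w\|_2 .
\end{gathered}
\end{equation}
The last bound follows from Cauchy-Schwarz, since non-zero projections have trace at least $1$.

\subsection{The string Fourier transform}
Write $P=P_m$. The SFT $\F:\End(\bar PP)\to\End(P\bar P)$ is the anti-clockwise rotation by $\frac\pi2$. It preserves the inner product $\Tr(ST^*)$ and exchanges the reflections $\Theta$ and $*$.

For $u\in\B_m(Y,1)$ and $u'\in\B_m(Y',1)$, define
\[
u\star u'=u(1_Y\otimes u')\in\B_m(YY',1),\qquad
\hat u=(u\otimes1_{\bar P})(1_Y\otimes\cup_P):Y\to P\bar P.
\]
For $u,v\in\B_m(Y,1)$, let $\Theta(v)\odot u\in\End(\bar PP)$ be the diagram with $\Theta(v)$ on the left, $u$ on the right, and their lines joined. By isotopy,
\begin{equation}\label{Join}
\begin{gathered}
\F(\Theta(v)\odot u)=\hat u\hat v^*,\\
(\Theta(v)\odot u)(\Theta(v')\odot u')=\Theta(v\star v')\odot(u\star u').
\end{gathered}
\end{equation}
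For $x\in\B_m(1,Z)$ put $R_x=(\Theta(x^*)\odot x^*)^*$. This is compatible with increasing $m$, and $R_x=\Theta(x)\otimes x$ when $Z=1$. Closing the diagram gives
\begin{equation}\label{Pairing}
\tr\big((\Theta(v)\odot u)R_x\big)=\Tr\big(E(xu)E(xv)^*\big).
\end{equation}

The next proposition describes the graded observables in neutral terms.

\begin{proposition}\label{Prop:Charges}
There is a set $\Gamma$ of simple objects, containing $1$, with the following property. For every $m$, the elements $\Theta(y)\otimes_ty$, with $y$ a homogeneous $mr$-box, are exactly the elements $R_x$ with $x\in\B_m(1,\gamma)$ and $\gamma\in\Gamma$.
\end{proposition}

\begin{proof}
By the rotation identity of \cite[\S2, \S7]{JL17}, $\F(\Theta(y)\otimes_ty)=\hat y\hat y^*$, where $\hat y$ is $y$ with all its strings bent to the top. Let $y\neq0$ have degree $g$. Then $\hat y^*\hat y>0$, and $\hat y^*T\hat y$ is a scalar for every neutral $T$. So $\hat y\hat y^*$ is a positive multiple of a minimal projection. If $y'\neq0$ also has degree $g$, and possibly a different size, the neutral morphism $\hat y'\hat y^*$ gives an equivalence between the two projections. Thus $g$ determines a simple object $\gamma_g$. Let $\Gamma$ be the set of these objects.

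If $v$ is a neutral partial isometry, then $v\hat y$ again has degree $g$. So the elements $\hat y\hat y^*$ with $y$ of degree $g$ are all the non-negative multiples of projections onto copies of $\gamma_g$ in $P\bar P$. By \eqref{Join}, the elements $\F(R_x^*)$ with $x\in\B_m(1,\gamma_g)$ form the same set. Finally, $(\Theta(y)\otimes_ty)^*=\Theta(y^*)\otimes_ty^*$.
\end{proof}

We call the elements of $\Gamma$ \textit{charges}.

\subsection{The coupling matrix}
Let $A_j^\circ\subset X_{j+1}\bar X_{j+1}$ be the orthogonal complement of the cup. Let $c_j:A_j^\circ X_{j+1}\to X_{j+1}$ be the restriction of $1\otimes\cap$, so that $\hat c_j$ is the inclusion of $A_j^\circ$. A \textit{bond} is an element $h_j\in\End(X_jX_{j+1})$. Its \textit{coupling matrix} $J_j$ is the compression of $-\F(h_j)$ to $A_j^\circ$. The other blocks of $\F(h_j)$ come from operators on one site, so by \eqref{Join},
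\begin{equation}\label{Bond}
h_j=-\Theta(c_j)\odot c_jJ_j+\text{one-site terms}.
\end{equation}
At the mirror we write $c=c_0$ and $J=J_0$, and $A$ denotes $A_0^\circ$ or any subobject that supports $J$. If $h_0$ is reflection invariant, then $J=J^*$ and
\[
h_0=V+\Theta(h_+)\otimes1+1\otimes h_+,\qquad V=-\Theta(c)\odot cJ .
\]
Here $h_+$ is the normalized left partial trace of $h_0$, minus $\frac12\tr h_0$. If $h_0$ is also hermitian, then so are $h_+$ and $V$.

\begin{definition}[\bf Gauge Positivity]
The matrix $J$ is \textit{gauge positive} if $vJ^{\otimes k}v^*\geq0$ for all $k\geq1$, all $\gamma\in\Gamma$ and all $v\in\Hom(A^k,\gamma)$.
\end{definition}

Let $J_a$ be the block of $J$ on the multiplicity space of a simple object $a$, and let $\Sigma=\{a:J_a\neq0\}$.

\begin{proposition}\label{Prop:Signs}
Let $h_0$ be hermitian and reflection invariant. Then $J$ is gauge positive if and only if there are signs $\epsilon:\Sigma\to\{\pm1\}$ such that $\epsilon(a)J_a\geq0$, and $\epsilon(a_1)\cdots\epsilon(a_k)=1$ whenever $a_1\cdots a_k$ contains a charge. In particular, if $\Sigma\subset\Gamma$, gauge positivity means $J\geq0$.
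\end{proposition}

\begin{proof}
Gauge positivity says that $J_{a_1}\otimes\cdots\otimes J_{a_k}\geq0$ whenever $a_1\cdots a_k$ contains a charge. Since $h_0$ is hermitian, $\Theta(J)=J$, so $\Sigma$ is closed under duals. As $a\bar a$ contains $1$, the condition gives $J_a\otimes J_{\bar a}\geq0$, which forces $J_a$ to be semidefinite. The rest is immediate.
\end{proof}

\subsection{The Dyson expansion}
Take $K\in\B_m(1,1)$ and $H=V+\Theta(K)\otimes1+1\otimes K$. Put $c(t)=e^{-tK}ce^{tK}$. For $x\in\B_m(1,Z)$ define
\begin{equation}\label{Form}
\begin{gathered}
f_x(t_1,\dots,t_k)=E\big(x\;c(t_1)\star\cdots\star c(t_k)\big)\in\Hom(A^k,Z),\\
Q(x)=\sum_{k\geq0}\ \int_{0<t_1<\cdots<t_k<\beta}f_x(t)\,J^{\otimes k}f_x(t)^*\,dt\ \in\End(Z).
\end{gathered}
\end{equation}
For $k=0$ we set $f_x=E(x)$.

\begin{proposition}\label{Prop:Dyson}
We have $\tr(e^{-\beta H}R_x)=\Tr Q(e^{-\beta K}x)$.
\end{proposition}

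\begin{proof}
Expand $e^{-\beta H}$ in powers of $V$. By \eqref{Join},
\[
e^{-\beta H}=\sum_k\int\Theta(u_t)\odot u_tJ^{\otimes k}\,dt,\qquad
u_t=\big(c(t_1)\star\cdots\star c(t_k)\big)e^{-\beta K}.
\]
Apply \eqref{Pairing} and the identity $E(wb)=E(bw)$.
\end{proof}

\begin{theorem}[\bf Sufficiency]\label{Thm:Sufficient}
Let $h_0$ be reflection invariant with $J$ gauge positive. Then $h_0+\Theta(K)\otimes1+1\otimes K$ has RP at every $\beta\geq0$, for every $m\geq1$ and $K\in\B_m(1,1)$.
\end{theorem}

\begin{proof}
Absorb $h_+$ into $K$. If $Z$ is a charge, every integrand in \eqref{Form} is non-negative. Apply Propositions \ref{Prop:Charges} and \ref{Prop:Dyson}.
\end{proof}

If $\F(-h_0)\geq0$, then $h_0$ is reflection invariant and $J\geq0$. So the case $m=1$, $K=0$ contains the general RP theorem of \cite{JL17}.

\section{Elliptic Chains}\label{Sect:Elliptic}

A \textit{chain} is a sequence of hermitian bonds $h_j$, $j\geq0$, with $\|h_j\|\leq M$ and with $h_0$ reflection invariant. The bonds on the left are the mirror images of those on the right. We absorb $h_+$ into $h_1$, which does not change $J_1$. For $m\geq2$ the Hamiltonian on $2m$ sites is then
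\[
H_m=V+\Theta(K_m)\otimes1+1\otimes K_m,\qquad K_m=h_1+\cdots+h_{m-1}.
\]
In this section $C$ denotes constants that depend only on the chain.

\subsection{The commutator}
Consider the morphisms $\xi=\cup\otimes1$ and $\eta=1\otimes\cup$ from $X_j$ to $X_j\bar X_jX_j$. They satisfy $\eta^*\xi=1$, and the orthogonal complements of their ranges are $A_{j-1}^\circ X_j$ and $X_jA_j^\circ$. Put $\Omega=1-\xi\eta^*$.

Insert \eqref{Bond} into $c_{j-1}h_j$ and $h_jc_{j-1}$. In the first product the strings of site $j$ straighten to the identity of $X_j\bar X_jX_j$. In the second they form $\xi\eta^*$. Hence
\begin{equation}\label{Commutator}
[c_{j-1},h_j]=-(1_{X_j}\otimes c_jJ_j)(\Omega\otimes1)+\text{a term on site $j$ alone}.
\end{equation}

\begin{definition}[\bf Ellipticity]
A chain is \textit{elliptic} if there are $\Theta$-invariant subobjects $A_j\subset A_j^\circ$, depending only on the parity of $j$, such that $J_j\in\End(A_j)$ for all $j\geq0$ and the following hold for all $j\geq1$.
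\begin{itemize}
\item[(E0)] $J_j$ is invertible on $A_j$, and $\sup_{j\geq1}\|J_j^{-1}\|<\infty$.
\item[(E1)] The compression $\Omega_j:A_{j-1}X_j\to X_jA_j$ of $\Omega$ is invertible.
\item[(E2)] $A_j$ generates the site: $1\otimes\cap$ is a finite sum $\sum_kc_j^{\star k}(a_k\otimes1)$ with $a_k:X_{j+1}\bar X_{j+1}\to A_j^k$.
\item[(E3)] If $\Omega_j(UX_j)=X_jU'$ for subobjects $U\subset A_{j-1}$ and $U'\subset A_j$, then $U=0$ or $U=A_{j-1}$.
\end{itemize}
\end{definition}

\begin{proposition}\label{Prop:Invertible}
If the $J_j$ with $j\geq1$ are invertible on $A_j^\circ$, with uniformly bounded inverses, then the chain is elliptic.
\end{proposition}

\begin{proof}
Take $A_j=A_j^\circ$. Then (E0) is the hypothesis, and (E2) holds with $k\leq1$. The idempotent $\Omega$ has kernel $\operatorname{ran}\xi$ and range $\ker\eta^*$, which gives (E1).

For (E3), note first that $\dim U=\dim U'$. Let $p$ be the projection onto the sum of $U$ and the cup, and let $p'$ be the projection onto $U'$. As $\Omega-1$ has range in $\operatorname{ran}\xi$, we have $1\otimes p'\leq p\otimes1$. Let $s$ be the support of the right partial trace of $p'$. Then $p'\leq s\otimes1$, and closing the last site in the previous inequality gives $1\otimes s\leq p$.

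If $s=1$, then $U=A_{j-1}$. Otherwise the range of $1\otimes s$ does not contain the cup. The cup is simple, so the two meet trivially, and
\[
\dim U\geq d\Tr s\geq\dim U'=\dim U .
\]
Thus $p'=s\otimes1$. This projection is orthogonal to the cup only if $s=0$, and then $U=0$.
\end{proof}

\subsection{Strings}
From now on the chain is elliptic, $A=A_0$, and $c_j$ is restricted to $A_j$. Put $\Omega_j'=-(1\otimes J_j)\Omega_j$. Composing $\Omega_1',\dots,\Omega_L'$ gives an invertible \textit{string}
\[
S_L:AP_L\to P_LA_L,\qquad \|S_L^{\pm1}\|\leq C^L ,
\]
which carries the line across $L$ sites. Define $w_L=(1_{P_L}\otimes c_L)S_L\in\B_{L+1}(A,1)$, with $w_0=c$. For local $w$ put $\Li w=\sum_{j\geq1}[w,h_j]$.

\begin{lemma}\label{Lem:Strings}
For every $n\geq0$ the following hold.
\begin{itemize}
\item[(i)] $\Li^nc-w_n\in\B_n$.
\item[(ii)] $\|[h_{n+1},\Li^nc]\|_2\geq C^{-n-1}$.
\item[(iii)] Every element of $\B_{n+1}(Y,Z)$ is a finite sum of terms $(1_Z\otimes w_n^{\star k})a$ with $a\in\B_n(Y,ZA^k)$.
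\end{itemize}
\end{lemma}

\begin{proof}
The bond $h_{n+1}$ commutes with $\B_n$ and with $S_n$. So \eqref{Commutator} gives $[w_n,h_{n+1}]-w_{n+1}\in\B_{n+1}$, and (i) follows by induction. The right partial trace of $c_{n+1}$ vanishes, so $w_{n+1}$ is orthogonal to $\B_{n+1}$. The norm in (ii) is therefore at least $\|w_{n+1}\|_2$, and the bound on $S_{n+1}^{-1}$ gives (ii).

For (iii), bend the last site and use (E2). This writes any element as a sum of terms $(1_{ZP_n}\otimes c_n^{\star k})a'$ with $a':YP_n\to ZP_nA_n^k$. Now $w_n^{\star k}$ is $1_{P_n}\otimes c_n^{\star k}$ composed with $k$ copies of $S_n$, and these are invertible.
\end{proof}

For a morphism $y$ whose source and target both begin with $P=P_L$, put
\begin{equation}\label{LeftTrace}
\tau_L(y)=d^{-L}(1_P\otimes\cap_P)(1_{P\bar P}\otimes y)(1_P\otimes\cap_P^*).
\end{equation}
This closes the first $L$ sites of $y$ on the left and replaces them by the identity. Define $\Pi_L(u)=\tau_L(uS_L^{-1})S_L$ for local $u$ with lines $(A,1)$. Then $\Pi_L$ is an idempotent. Its range consists of the elements $(1_{P_L}\otimes u')S_L$, where $u'$ acts on the sites $j>L$ and absorbs the line $A_L$. In particular $\Pi_L(w_L)=w_L$. By \eqref{LeftTrace},
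\begin{equation}\label{Projection}
\Pi_L(u)=F_0(1_{P_L\bar P_L}\otimes u)G_0\qquad\text{with } F_0,G_0\in\B_L .
\end{equation}

\subsection{Cancelling a string}

\begin{lemma}[\bf Mixing]\label{Lem:Mixing}
There is an integer $p\geq1$ with the following property. Let $L\geq0$ and $Y=X_{L+1}\cdots X_{L+p}$, and let $S:A_LY\to YA_{L+p}$ be the string across these sites. Then there is $D:YA_{L+p}\to A_LY$ with $\|D\|\leq C$ such that, for every $T\in\End(A_{L+p})$, the normalized partial trace of $D(1_Y\otimes T)S$ over $Y$ equals $\Tr(T)\,1_{A_L}$.
\end{lemma}

\begin{proof}
Call subobjects $U\subset A_{j-1}\otimes\C^s$ and $U'\subset A_j\otimes\C^s$ \textit{matched} if $\Omega_j$ maps $UX_j$ onto $X_jU'$. We first show that, in a non-zero matched pair, $U$ contains $A_{j-1}\otimes\zeta$ for some $0\neq\zeta\in\C^s$.

Intersections of matched pairs, and their images under coordinate projections, are matched. Take a minimal non-zero matched pair inside the given one, and a coordinate that does not vanish on it. By (E3) this coordinate maps it onto $(A_{j-1},A_j)$, and by minimality it is injective. So the pair is a graph, whose coordinates $(\theta_i,\theta_i')$ satisfy $\Omega_j(\theta_i\otimes1)=(1\otimes\theta_i')\Omega_j$. For an eigenvalue $\nu$ of $\theta_i$, the kernels of $\theta_i-\nu$ and $\theta_i'-\nu$ are matched. By (E3), $\theta_i=\nu$. This proves the claim.

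Now let $T_1,\dots,T_s$ be a basis of $\End(A_{L+p})$. Starting from $T_i^{(L+p)}=T_i$, define morphisms with source $A_{j-1}$ by
\[
T_i^{(j-1)}=(1_{X_j}\otimes T_i^{(j)}\otimes1_{\bar X_j})(\Omega_j'\otimes1_{\bar X_j})(1_{A_{j-1}}\otimes\cup_{X_j}).
\]
Since $\Omega_j'$ is invertible, the $T_i^{(j)}$ are linearly independent for each $j$. Let $U_j\subset A_j\otimes\C^s$ be the kernel of the row $(T_1^{(j)},\dots,T_s^{(j)})$. Then $\Omega_j'$ maps $U_{j-1}X_j$ into $X_jU_j$, so $\dim U_{j-1}\leq\dim U_j$. If equality holds, then $U_{j-1}$ and $J_j^{-1}U_j$ are matched. In that case the claim and linear independence force $U_{j-1}=0$.

These dimensions range over a finite set that does not depend on $L$ or $p$. So $U_L=0$ once $p$ is large enough. The row $(T_i^{(L)})$ then has a left inverse, and there is a morphism $D'$ with $D'T_i^{(L)}=\Tr(T_i)1_{A_L}$ for all $i$. Bending $Y$ back turns $d^pD'$ into the required $D$. The Moore-Penrose left inverse depends continuously on $J_{L+1},\dots,J_{L+p}$. By (E0) these range over a compact set of invertible elements, which bounds $\|D\|$.
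\end{proof}

\begin{proposition}[\bf Cancellation]\label{Prop:Cancel}
Let $L\geq1$ and $L'=L+p$. There are $F,G\in\B_{L'}$ of norm at most $C^L$ such that, for all local $v$ with lines $(1,A)$ and all $u$ in the range of $\Pi_{L'}$,
\begin{equation}\label{Cancel}
E_L\big(F(1_{P_{L'}\bar P_{L'}}\otimes v)G\,u\big)=\Tr E(vu)\cdot1_{AP_L}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{LeftTrace} there are such $F$ and $G$ with
\[
F(1\otimes v)G=S_L^{-1}(1_{P_L}\otimes D)\,\tau_{L'}(S_{L'}v).
\]
Write $\tau_{L'}(S_{L'}v)=1\otimes v'$ and $u=(1\otimes u')S_{L'}$. Closing the sites $j>L'$ turns $v'u'$ into some $T\in\End(A_{L'})$, and $\Tr T=\Tr E(vu)$ by sphericality. By Lemma \ref{Lem:Mixing}, closing $p$ more sites gives $S_L^{-1}\Tr(T)S_L$.
\end{proof}

\section{Pulses in Imaginary Time}\label{Sect:Pulses}

Fix $0<\beta<\infty$. Constants may now depend on $\beta$.

\subsection{The dynamics}
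For $\lambda\geq1$ let
\[
\|w\|_{(\lambda)}=\inf\Big\{\sum_{\ell\geq1}\lambda^\ell\|w_{[\ell]}\|:\ w=\sum_{\ell\geq1}w_{[\ell]},\ w_{[\ell]}\in\B_\ell\Big\}.
\]
Let $\B(Y,Z)$ consist of the norm limits of local elements for which all these norms are finite. The norms are submultiplicative and are not increased by $E_L$ or by $1_Y\otimes\,\cdot\,$. Equations \eqref{Projection} and \eqref{Cancel} extend to $\B$ by continuity. For $\lambda'\geq\lambda$,
\begin{equation}\label{Tail}
\|w-E_Lw\|_{(\lambda)}\leq2(\lambda/\lambda')^L\|w\|_{(\lambda')}.
\end{equation}
Put $\alpha_z^{(m)}(w)=e^{-zK_m}we^{zK_m}$ and $\rho_m=e^{-\beta K_m}/\tr e^{-\beta K_m}$. We use the following form of Araki's estimates \cite{Ara69}.

\begin{lemma}[\bf Locality]\label{Lem:Locality}
\ \begin{itemize}
\item[(i)] For $w\in\B_\ell$ and $m>\ell\geq1$,
\[
\|\alpha_z^{(m)}w-\alpha_z^{(m-1)}w\|\leq\|w\|\,e^{2Mm|\re z|}\,\frac{(2M|z|)^{m-\ell}}{(m-\ell)!}.
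\]
\item[(ii)] The limit $\alpha_z=\lim_m\alpha_z^{(m)}$ is an entire group of automorphisms of $\B$, and $E\alpha_z=E$. For $|z|\leq R$ and $\lambda'=\lambda e^{2MR}$, we have $\|\alpha_zw\|_{(\lambda)}\leq C_{\lambda,R}\|w\|_{(\lambda')}$. The same bound holds for every $\alpha_z^{(m)}$.
\item[(iii)] $E_L(\rho_m)\geq C^{-L}$ for $1\leq L<m$.
\end{itemize}
\end{lemma}

\begin{proof}
See Appendix A.
\end{proof}

From now on $c(z)=\alpha_z(c)$, and $f_x$ and $Q(x)$ are defined by \eqref{Form} with this dynamics. We write $Q_m$ for the version with $K_m$. Then $Q_m(x)\to Q(x)$ for local $x$, and $Q$ is continuous in the operator norm. Let $w=c(t_1)\star\cdots\star c(t_k)$ with $t_i\in[0,\beta]$. By \eqref{Tail} and (ii), for every $R$ and $\Lambda$ there is $C$ such that
\begin{equation}\label{SuperExp}
\|\alpha_z(w-E_Lw)\|\leq C^{k+1}\Lambda^{-L}\qquad(|z|\leq R).
\end{equation}
The same bound holds for the finite chains, uniformly in $m$.

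\subsection{The pulse}
Define $B_n(z)=[h_{n+1},c(z)]$.

\begin{proposition}[\bf Existence of a Pulse]\label{Prop:Pulse}
There are $\kappa,C>0$ and a bounded sequence $z_n\in\C$ such that, for all large $n$, we have $\mu_n:=\|B_n(z_n)\|_2>0$ and
\[
\|B_n(z_n+t+s)\|_2\leq C\mu_ne^{-\kappa nt}\qquad(0\leq t\leq\beta,\ |s|\leq1/n).
\]
\end{proposition}

\begin{proof}
Put $\Phi_n(z)=(n!\,\|B_n(z)\|_2)^{1/n}$. We use three properties of this function.

First, $h_{n+1}$ commutes with $\B_n$. Sum Lemma \ref{Lem:Locality}(i) over $m>n$, with $\ell=1$. With $\theta=2M|z|e^{2M|\re z|}$, this gives $\|B_n(z)\|_2\leq Ce^{2M|\re z|}e^\theta\theta^n/n!$. So on any fixed disc, for large $n$,
\begin{equation}\label{Upper}
\Phi_n(z)\leq4M|z|e^{2M|\re z|}.
\end{equation}
In particular $\Phi_n(z)\leq a(1+|\im z|)$ on the part of the disc where $|\re z|\leq\beta$. Here $a=4M(1+\beta)e^{2M\beta}$ does not depend on the disc.

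Second, $B_n(z)=[h_{n+1},\Li^nc]\,z^n/n!+O(z^{n+1})$. So $\varphi_n=\log(\Phi_n/|z|)$ is subharmonic on $\C$. By Lemma \ref{Lem:Strings}(ii), $\varphi_n(0)\geq-C$ uniformly in $n\geq1$.

Third, $\Phi_n(-\bar z)=\Phi_n(z)$. Indeed $B_n(z)^*=-[h_{n+1},\alpha_{-\bar z}(c^*)]$. Bending the line $A$ down on the left changes $c^*$ into $c$ and preserves $\|\cdot\|_2$.

For $R\geq1$ let $W_0(z)=|\re z|/R+\log(1+|\im z|)$. We claim that, for $R$ large and independent of $n$,
\begin{equation}\label{Record}
\max_{|z|\leq R}\Phi_ne^{-W_0}>a .
\end{equation}
Otherwise $\varphi_n\leq\log(2ea)$ on the circle $|z|=R$, and $\varphi_n\leq\log(2ea)-\log R$ on the segment $[R/2,R]$. Let $\omega>0$ be the harmonic measure at $0$ of this segment in the slit disc; it does not depend on $R$. The two-constant theorem \cite[\S4.3]{Ran95} gives $\varphi_n(0)\leq\log(2ea)-\omega\log R$. For large $R$ this contradicts $\varphi_n(0)\geq-C$.

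Fix such an $R$, and put $W=W_0+\Lambda\max(|z|-R,0)$. By \eqref{Upper} we can choose $\Lambda$ so that $\Phi_ne^{-W}\leq a$ on $R+1\leq|z|\leq R+2$ for large $n$. Let $z_n$ maximize $\Phi_ne^{-W}$ on $|z|\leq R+2$. The maximum exceeds $a$ by \eqref{Record}, so $|z_n|<R+1$ and $|\re z_n|>\beta$. By symmetry we may take $\re z_n<-\beta$. Then $W(z_n+t)\leq W(z_n)-t/R$ for $0\leq t\leq\beta$. Maximality gives
\[
\|B_n(z)\|_2\leq\mu_ne^{n(W(z)-W(z_n))}\qquad(|z|\leq R+2).
\]
As $W$ is Lipschitz, the proposition follows with $\kappa=1/R$.
\end{proof}

\subsection{The shape of the pulse}
Let $\Pi_L^z=\alpha_z\Pi_L\alpha_{-z}$. By \eqref{Norms} and \eqref{Projection}, it is bounded for $\|\cdot\|_2$, and it is Lipschitz in $z$ on bounded sets.

\begin{proposition}\label{Prop:Shape}
For each $L\geq1$ there is $C_L$ such that, for large $n$ and $0\leq t\leq\beta$,
\[
\|(1-\Pi_L^{z_n})B_n(z_n+t)\|_2\leq C_L\,\mu_n/n .
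\]
\end{proposition}

\begin{proof}
Say that a sequence $g_n$ of entire functions \textit{has order} $j$ if, for some $C,\sigma>0$ and all large $n$,
\[
\|g_n(z_n+t+s)\|_2\leq Cn^j\mu_ne^{-\kappa nt}\qquad(0\leq t\leq\beta,\ |s|\leq\sigma/n).
\]
Thus $B_n$ has order $0$. By Cauchy's estimate, differentiation raises the order by at most one.

For local $w$ let $g_n^w(z)=[h_{n+1},\alpha_zw]$. We show by induction that $g_n^w$ has order $j-1$ for every $w\in\B_j$. For $j=0$ it vanishes. Assume the statement for $j$. The $j$-th derivative $B_n^{(j)}$ equals $g_n^w$ for $w=\Li^jc$, and it has order $j$. So $g_n^{w_j}$ has order $j$, by Lemma \ref{Lem:Strings}(i). Lemma \ref{Lem:Strings}(iii), the Leibniz rule and \eqref{Norms} then give the statement for $j+1$.

Apply the Leibniz rule to $w_L=F_0(1\otimes w_L)G_0$. Since $F_0,G_0\in\B_L$, the function $(1-\Pi_L^z)g_n^{w_L}(z)$ has order $L-1$. By Lemma \ref{Lem:Strings}(i), so does $(1-\Pi_L^z)B_n^{(L)}(z)$.

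Put $\psi(t)=(1-\Pi_L^{z_n})B_n(z_n+t)$. The Lipschitz bound on $\Pi_L^z$ gives
\[
\|\psi^{(L)}(t)\|_2\leq C(n^{L-1}+tn^L)\mu_ne^{-\kappa nt}\leq C'n^{L-1}\mu_ne^{-\kappa nt/2}.
\]
For $i<L$ we also have $\|\psi^{(i)}(\beta)\|_2\leq Cn^i\mu_ne^{-\kappa n\beta}$. Integrate $L$ times from $\beta$. Each integration gains a factor $1/n$, so $\|\psi(t)\|_2\leq C_Ln^{-1}\mu_ne^{-\kappa nt/2}$.
\end{proof}

\subsection{Adding one particle}

\begin{theorem}[\bf Creation]\label{Thm:Creation}
For every local $x\in\B(1,Z)$ and every $\varepsilon>0$, there is a local $x'\in\B(1,AZ)$ with $\|Q(x')-J\otimes Q(x)\|<\varepsilon$.
\end{theorem}

\begin{proof}
Choose $L\geq1$ with $x\in\B_L$, and let $n$ be large. Constants $C$ may depend on $x$ but not on $L$ or $n$. Constants $C_L$ may also depend on $L$. Abbreviate $z=z_n$, $b=h_{n+1}$ and $B(t)=B_n(z+t)/\mu_n$. Put
\[
\phi(t)=\Tr E\big(B(0)^*B(t)\big).
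\]
By Proposition \ref{Prop:Pulse} and Cauchy's estimate, $\phi(0)=1$, $|\phi(t)|\leq Ce^{-\kappa nt}$ and $|\phi'(t)|\leq Cn$. Hence
\begin{equation}\label{Phi}
\|\phi\|^2:=\int_0^\beta|\phi|^2\,dt\geq\frac1{Cn},\qquad\int_0^\beta t|\phi|^2\,dt\leq\frac C{n^2}.
\end{equation}

With $F$ and $G$ from Proposition \ref{Prop:Cancel}, define
\[
W=\alpha_z\big((1_A\otimes x)F\big)\,(1\otimes B(0)^*)\,\alpha_z(G),\qquad
x''=\mu_n^{-1}\alpha_{-z}(Wb-bW).
\]
By \eqref{Norms} and Lemma \ref{Lem:Locality}(ii), $\|W\|_2\leq C_1^L$ for some $C_1$ independent of $L$ and $n$. Since $E(x''w)=\mu_n^{-1}E(W[b,\alpha_zw])$, the Leibniz rule gives
\begin{equation}\label{Leibniz}
f_{x''}(t_1,\dots,t_k)=\sum_{i=1}^kE\big(W\;c(z+t_1)\star\cdots\star B(t_i)\star\cdots\star c(z+t_k)\big),
\end{equation}
where $B(t_i)$ replaces the $i$-th factor. We compare $f_{x''}$ with
\[
g(t_1,\dots,t_k)=\phi(t_1)\,1_A\otimes f_x(t_2,\dots,t_k),
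\]
where $g=0$ for $k=0$. We use the norm
\[
\|f\|_{\mathcal F}^2=\sum_k(1+\|J\|)^k\int_{0<t_1<\cdots<t_k<\beta}\|f(t)\|^2\,dt .
\]
The sesquilinear expression in \eqref{Form} is bounded for this norm. There are three errors, and we estimate each one with \eqref{Norms}.

\begin{itemize}
\item[(1)] The terms with $i\geq2$ in \eqref{Leibniz} have total size at most $C_LC^ke^{-\kappa nt_2}$. As $t_1<t_2$, their $\mathcal F$-norm is at most $C_L/n$.
\item[(2)] The term $i=1$ is $E(W\,B(t_1)\star\alpha_zw)$, with $w=c(t_2)\star\cdots\star c(t_k)$. Replace $w$ by $E_Lw$. By \eqref{SuperExp} with $\Lambda=2C_1$, the error is at most $C^k2^{-L}e^{-\kappa nt_1}$. Its $\mathcal F$-norm is at most $C2^{-L}n^{-1/2}$.
\item[(3)] Now replace $B(t_1)$ by $\Pi_{L'}^zB(t_1)$. By Proposition \ref{Prop:Shape}, the error has $\mathcal F$-norm at most $C_L/n$.
\end{itemize}

Apply $\alpha_{-z}$ to the remaining term and use \eqref{Cancel} with $v=\alpha_{-z}(B(0)^*)$. Since $x$ and $E_Lw$ belong to $\B_L$, the result is
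\[
\Tr E\big(B(0)^*\,\Pi_{L'}^zB(t_1)\big)\;1_A\otimes E(xw).
\]
By Proposition \ref{Prop:Shape} again, the scalar factor is within $C_L/n$ of $\phi(t_1)$. Together with \eqref{Phi}, this gives
\[
\|f_{x''}-g\|_{\mathcal F}\leq\big(C2^{-L}+C_Ln^{-1/2}\big)\|\phi\|,\qquad\|g\|_{\mathcal F}\leq C\|\phi\|.
\]

Substituting $g$ for $f_x$ in \eqref{Form} yields $\int_0^\beta|\phi(t)|^2\,J\otimes Q^{(t)}(x)\,dt$. Here $Q^{(t)}$ is $Q$ with all times restricted to $(t,\beta)$, so $\|Q^{(t)}(x)-Q(x)\|\leq Ct$. By \eqref{Phi}, this integral is $\|\phi\|^2\,(J\otimes Q(x)+O(1/n))$.

Choose first $L$ and then $n$ large. Then $Q(x''/\|\phi\|)$ is within $\varepsilon/2$ of $J\otimes Q(x)$. Finally take $x'=E_\ell(x'')/\|\phi\|$ with $\ell$ large.
\end{proof}

\section{Reflection Positivity}

\subsection{General case}
An \textit{infinite-volume Gibbs state} at $\beta$ is a pointwise limit, along a subsequence, of the states $\tr(e^{-\beta H_m}\,\cdot\,)/\tr e^{-\beta H_m}$ on $\bigcup_\ell\End(\bar P_\ell P_\ell)$. Such limits exist by a diagonal argument. We say that the state has RP if it is non-negative on every $\Theta(y)\otimes_ty$.

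\begin{theorem}[\bf Reflection Positivity at One Temperature]\label{Thm:Main}
For an elliptic chain in a subfactor planar para algebra, the following are equivalent.
\begin{itemize}
\item[(a)] The coupling matrix $J$ across the mirror is gauge positive.
\item[(b)] $H_m$ has RP at every $\beta\geq0$, for every $m$.
\item[(c)] For some $0<\beta<\infty$, $H_m$ has RP at $\beta$ for infinitely many $m$.
\item[(d)] For some $0<\beta<\infty$, some infinite-volume Gibbs state at $\beta$ has RP.
\end{itemize}
In particular this holds, for arbitrary hermitian and reflection-invariant $h_0$, whenever the $J_j$ with $j\geq1$ have uniformly bounded inverses on $A_j^\circ$.
\end{theorem}

\begin{proof}
Theorem \ref{Thm:Sufficient} shows that (a) implies (b), and (b) clearly implies (c) and (d). The last sentence is Proposition \ref{Prop:Invertible}. Suppose that (a) fails, and fix $0<\beta<\infty$.

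By Proposition \ref{Prop:Dyson} and the Golden-Thompson inequality $\tr(e^Se^T)\geq\tr e^{S+T}$,
\[
Q_m(1)=\tr\big(e^{-\beta H_m}e^{\beta(H_m-V)}\big)\geq\tr e^{-\beta V}\geq e^{-\beta\|V\|}.
\]
So $Q(1)>0$. Applying Theorem \ref{Thm:Creation} $k$ times shows that $Q(1)J^{\otimes k}$ is a limit of values $Q(x)$ with $x$ local. As (a) fails, there are $k$, a charge $\gamma$ and $v:A^k\to\gamma$ with $vJ^{\otimes k}v^*<0$. Since $Q(vx)=vQ(x)v^*$, we obtain a local $x\in\B(1,\gamma)$ with $\Tr Q(x)=-3\varepsilon<0$. For all large $m$,
\[
\tr\big(e^{-\beta H_m}R_{e^{\beta K_m}x}\big)=\Tr Q_m(x)\leq-2\varepsilon .
\]
By Proposition \ref{Prop:Charges}, $H_m$ fails RP at $\beta$. So (c) fails.

For (d) we need an observable that does not depend on $m$. Take $L$ with $x\in\B_L$, and put $\sigma_m=E_L(\rho_m)$. Then $\|\sigma_m^{-1}\|\leq C^L$ by Lemma \ref{Lem:Locality}(iii). For $w\in\B_L$ we have $E(\rho_m\sigma_m^{-1}xw)=E(xw)$. Moreover $w\mapsto E(\rho_mw)=E(\rho_m^{1/2}w\rho_m^{1/2})$ is a contraction. So for every $w\in\B_m$,
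\[
\|E(\rho_m\sigma_m^{-1}xw)-E(xw)\|\leq(C^L+1)\,\|x\|\,\|w-E_Lw\|.
\]
Apply this to the products in \eqref{Form}, and use \eqref{SuperExp} with $\Lambda=2C$. We can then fix $L$ so that $\Tr Q_m(\rho_m\sigma_m^{-1}x)\leq-\varepsilon$ for all large $m$.

Let $\omega$ be an infinite-volume Gibbs state. Refine its subsequence so that $\sigma_m\to\sigma$ in the finite-dimensional space $\B_L(1,1)$. The limit $\sigma$ is invertible. We have $\tr e^{-\beta H_m}\leq e^{\beta\|V\|}(\tr e^{-\beta K_m})^2$, so Proposition \ref{Prop:Dyson} gives
\[
\omega(R_{\sigma^{-1}x})=\lim_m\frac{(\tr e^{-\beta K_m})^2}{\tr e^{-\beta H_m}}\,\Tr Q_m(\rho_m\sigma^{-1}x)\leq-\varepsilon e^{-\beta\|V\|}<0 .
\]
So (d) fails.
\end{proof}

Let $e_j=\cup_{X_j}\cup_{X_j}^*$ be the Temperley-Lieb bond on sites $j$ and $j+1$.

\begin{corollary}\label{Cor:Any}
Let $H$ be any hermitian, reflection-invariant, neutral $2r$-box. Fix $\beta>0$ and a real $\lambda\neq0$. The following are equivalent.
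\begin{itemize}
\item[(a)] The coupling matrix of $H$ is gauge positive.
\item[(b)] $H+\Theta(K)\otimes1+1\otimes K$ has RP at all temperatures, for all $m$ and all $K\in\B_m(1,1)$.
\item[(c)] This operator has RP at $\beta$ for $K=\lambda(e_1+\cdots+e_{m-1})$ and infinitely many $m$.
\end{itemize}
\end{corollary}

\begin{proof}
Take $h_0=H$. Since $\F(e_j)=1$, the chain in (c) has $J_j=-\lambda$ for $j\geq1$. Apply Theorems \ref{Thm:Sufficient} and \ref{Thm:Main}.
\end{proof}

\subsection{Parafermion algebras}
Let $\Sc$ be the parafermion planar para algebra of \cite[\S3]{JL17}, with generating $1$-box $\psi$, and let $r=1$. Consider the bonds
\[
h_j=-\sum_{k=1}^{N-1}g_{j,k}\,\Theta(\psi^k)\otimes_t\psi^k,\qquad g_{j,N-k}=\overline{g_{j,k}},\qquad g_{0,k}\in\mathbb{R}.
\]

\begin{corollary}[\bf Parafermions]
Suppose that the $|g_{j,k}|$ with $j\geq1$ are bounded above and bounded away from zero. Fix $0<\beta<\infty$.
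\begin{itemize}
\item[(i)] Arbitrarily long chains have RP at $\beta$ if and only if $g_{0,k}\geq0$ for all $k$.
\item[(ii)] They have RP at $\beta$ on neutral observables if and only if $g_{0,k}=\epsilon(k)|g_{0,k}|$ whenever $g_{0,k}\neq0$, for some $\pm1$-valued character $\epsilon$ of the subgroup of $\Z_N$ generated by $\{k:g_{0,k}\neq0\}$.
\end{itemize}
\end{corollary}

\begin{proof}
Here $X\bar X=\bigoplus_{k\in\Z_N}\gamma_k$ and $\gamma_k\gamma_l\cong\gamma_{k+l}$. The matrix $J_j$ is diagonal, with entries $\sqrt N\,g_{j,k}$. Apply Theorem \ref{Thm:Main} and Proposition \ref{Prop:Signs}. For (i), every $\gamma_k$ is a charge. For (ii), use the neutral part of $\Sc$, whose only charge is $1$.
\end{proof}

The two sufficient conditions in \cite{JP15} correspond to the real characters of $\Z_N$.

\subsection{Spin chains}
Ordinary quantum spin chains are the case of the planar algebra of tensors \cite{Jon99}. Every simple object is then trivial, so gauge positivity means $J\geq0$.

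\begin{corollary}[\bf XYZ Chains]
Consider $\sum_j\sum_{a=1}^3g_aS_j^aS_{j+1}^a$, with any spin $S\geq\frac12$ and real $g_a\neq0$. Use the anti-linear reflection $\Theta(S_j^a)=-S_{1-j}^a$. If some $g_a$ is negative, then at every $0<\beta<\infty$ all sufficiently long chains, and all infinite-volume Gibbs states, fail RP.
\end{corollary}

\begin{proof}
Let $A_j$ be the span of $S^1,S^2,S^3$. Up to positive factors, $J_j=\operatorname{diag}(g_1,g_2,g_3)$, which gives (E0). By \eqref{Commutator}, $\Omega_j$ is a non-zero multiple of the operator matrix $([S^a,S^b])_{a,b}$. Up to sign this is $\vec L\cdot\vec S$, with $\vec L$ of spin $1$. Its eigenvalues are among $S$, $-1$ and $-S-1$, which gives (E1). Irreducibility of the spin representation gives (E2). In (E3) the space $U'$ contains $[\mathfrak{sl}_2,U]$, which has larger dimension than $U$ unless $U=0$ or $U=\mathfrak{sl}_2$. So the chain is elliptic, and Theorem \ref{Thm:Main} applies.
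\end{proof}

For example, the XXZ chain with $g=(1,1,-\varepsilon)$ fails RP at every positive temperature, however small $\varepsilon>0$ is. Lu sorts these chains according to whether the bond has a reflection-positive factorization \cite{Lu26}. The corollary concerns the Gibbs state itself.

\subsection{The hypotheses}\label{Sect:Limits}
We give four examples in which $J$ is not gauge positive, although RP holds in a weaker sense.

\begin{remark}[\bf Classical Chains]
Ellipticity cannot be omitted. Let $\sigma=\operatorname{diag}(1,i,-1,-i)$ and $u=\bar\sigma\otimes\sigma$, and let every bond be $-(u+u^3-\frac12u^2)$. Then $J$ has a negative eigenvalue. Write $e^{-\beta h_0}=\sum_{k=0}^3a_ku^k$. The coefficients $a_0,a_1,a_3$ are positive for $\beta>0$, and $2a_2=e^{-\beta/2}(\cosh2\beta-e^\beta)$. All bonds commute, so
\[
\tr\big(e^{-\beta H_m}\Theta(y)\otimes y\big)=\sum_ka_k\,\big|\tr(\sigma_1^ke^{-\beta K_m}y)\big|^2 .
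\]
Thus every $H_m$ has RP when $\beta\geq\log2$.
\end{remark}

\begin{remark}[\bf Fixed Length]
No fixed length suffices in (c). Fix $m$ and $\beta>0$. Take the spin-$\frac12$ chain with $g=(1,1,1)$ away from the mirror and $g=(1,1,-\varepsilon)$ across it. For $\varepsilon=0$, a null vector of $Q_m$ on $\B_m(1,1)$ is orthogonal to all time-ordered products of $S_1^1(t)$ and $S_1^2(t)$. By analyticity it is orthogonal to the whole algebra that they generate. This algebra contains site $1$ and is invariant under the dynamics, so it is $\B_m(1,1)$ by Lemma \ref{Lem:Strings}. Hence $Q_m$ is positive definite, and it remains so for small $\varepsilon>0$.
\end{remark}

\begin{remark}[\bf Zero Temperature]
The value $\beta=\infty$ must be excluded. Take the spin-$\frac12$ Heisenberg ferromagnet in a positive field along the third axis, with $\Theta$ given by complex conjugation. Every $J_j$ is a positive multiple of $\operatorname{diag}(1,-1,1)$, so the chain is elliptic. The ground state has all spins up, and its value on $\Theta(y)\otimes y$ is $|\langle\uparrow|y|\uparrow\rangle|^2\geq0$.
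\end{remark}

\begin{remark}[\bf No Chain]
The attached chain in Corollary \ref{Cor:Any} is needed. In the Temperley-Lieb-Jones algebra all $1$-boxes are scalars, so the $2$-box $H=e_0$ has RP at every $\beta$. Here $A$ is simple and $J=-1$. For $\delta>\sqrt2$ the object $A^3$ contains $1$, so $J$ is not gauge positive.
\end{remark}

\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix A. Locality in Imaginary Time}

\begin{proof}[Proof of Lemma \ref{Lem:Locality}]
(i) Put $\Delta_\ell(z)=\alpha_z^{(\ell)}w$, and $\Delta_m(z)=\alpha_z^{(m)}w-\alpha_z^{(m-1)}w$ for $m>\ell$. The bond $h_{m-1}$ commutes with $\B_{m-2}$, so Duhamel's formula reads
\[
\Delta_m(z)=\int_0^z\alpha_{z-s}^{(m)}\big([\Delta_{m-1}(s),h_{m-1}]\big)\,ds .
\]
Since $K_m$ is hermitian, $\|\alpha_z^{(m)}\|\leq e^{2Mm|\re z|}$. Integrate along the straight segment and use induction on $m$.

(ii) Multiply the bound in (i) by $\lambda^m$ and sum over $m\geq\ell$. For $|z|\leq R$ and $\lambda'=\lambda e^{2MR}$, this gives
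\[
\sum_{m\geq\ell}\lambda^m\|\Delta_m(z)\|\leq e^{2MR\lambda'}(\lambda')^\ell\|w\| .
\]
This proves the stated bounds, and convergence in each norm, locally uniformly in $z$. Analyticity, multiplicativity, the group law and the invariance of $E$ pass to the limit.

(iii) Let $K'=\sum_{L<j<m}h_j$ and $O(s)=e^{sK_m}e^{-sK'}$. Then
\[
O'(s)=O(s)\,e^{sK'}(h_1+\cdots+h_L)e^{-sK'}.
\]
Only $h_L$ fails to commute with $K'$. Its conjugate is bounded uniformly in $L$ and $m$, by (ii) applied to the chain that starts at site $L$ with first bond zero. Hence $\|O(\beta/2)\|\leq C^L$, and $e^{-\beta K'}\leq C^{2L}e^{-\beta K_m}$. Apply $E_L$, and use $E_L(e^{-\beta K'})=\tr e^{-\beta K'}\geq e^{-\beta ML}\tr e^{-\beta K_m}$.
\end{proof}

\begin{thebibliography}{FNW92}

\bibitem[Ara69]{Ara69}
H.~Araki, \emph{Gibbs states of a one dimensional quantum lattice}, Commun. Math. Phys. \textbf{14} (1969), 120--157.

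\bibitem[DLS78]{DLS78}
F.~J. Dyson, E.~H. Lieb, and B.~Simon, \emph{Phase transitions in quantum spin systems with isotropic and nonisotropic interactions}, J. Stat. Phys. \textbf{18} (1978), 335--383.

\bibitem[FILS78]{FILS78}
J.~Fr\"ohlich, R.~Israel, E.~H. Lieb, and B.~Simon, \emph{Phase transitions and reflection positivity. I}, Commun. Math. Phys. \textbf{62} (1978), 1--34.

\bibitem[FNW92]{FNW92}
M.~Fannes, B.~Nachtergaele, and R.~F. Werner, \emph{Finitely correlated states on quantum spin chains}, Commun. Math. Phys. \textbf{144} (1992), 443--490.

\bibitem[JJ16]{JJ16}
A.~Jaffe and B.~Janssens, \emph{Characterization of reflection positivity: Majoranas and spins}, Commun. Math. Phys. \textbf{346} (2016), 1021--1050.

\bibitem[JJ17]{JJ17}
A.~Jaffe and B.~Janssens, \emph{Reflection positive doubles}, J. Funct. Anal. \textbf{272} (2017), 3506--3557.

\bibitem[JL17]{JL17}
A.~Jaffe and Z.~Liu, \emph{Planar para algebras, reflection positivity}, Commun. Math. Phys. \textbf{352} (2017), 95--133. Section numbers refer to arXiv:1602.02662.

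\bibitem[JL20]{JL20}
A.~Jaffe and Z.~Liu, \emph{Reflection positivity and Levin-Wen models}, Expo. Math. \textbf{38} (2020), 202--216.

\bibitem[Jon99]{Jon99}
V.~F.~R. Jones, \emph{Planar algebras, I}, arXiv:math/9909027.

\bibitem[JP15]{JP15}
A.~Jaffe and F.~L. Pedrocchi, \emph{Reflection positivity for parafermions}, Commun. Math. Phys. \textbf{337} (2015), 455--472.

\bibitem[Lu26]{Lu26}
S.~Lu, \emph{Bridging gaps with tensor networks: from the Haldane gap and beyond}, arXiv:2611.11049.

\bibitem[OS73]{OS73}
K.~Osterwalder and R.~Schrader, \emph{Axioms for Euclidean Green's functions}, Commun. Math. Phys. \textbf{31} (1973), 83--112.

\bibitem[Ran95]{Ran95}
T.~Ransford, \emph{Potential theory in the complex plane}, Cambridge University Press, 1995.

\bibitem[Shi19]{Shi19}
N.~Shiraishi, \emph{Proof of the absence of local conserved quantities in the XYZ chain with a magnetic field}, EPL \textbf{128} (2019), 17002.

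\bibitem[Spe85]{Spe85}
E.~R. Speer, \emph{Failure of reflection positivity in the quantum Heisenberg ferromagnet}, Lett. Math. Phys. \textbf{10} (1985), 41--47.

\bibitem[WZ25]{WZ25}
J.~Wu and Z.~Zhao, \emph{Bimodule quantum Markov semigroups}, arXiv:2504.09576.

\end{thebibliography}

\end{document}
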